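\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\hg}{\hat g}
\newcommand{\hf}{\hat f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Weyl}{Weyl}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Extra automorphisms of cyclic lattice orbifolds of composite order}
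\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a fixed-point-free isometry of a rootless even lattice $L$. For $g$ of arbitrary order, we construct and count all automorphisms of untwisted type of the orbifold $V_L^{\hg}$. This determines $\Aut(V_L^{\hg})$ unless a nontrivial power of $g$ acts trivially on $L^*/L$ and has coinvariant lattice of rank at most $28$. We give necessary and sufficient conditions for the existence of extra automorphisms for all $g$ of odd order and for all completely fixed-point-free $g$. Such conditions were known for prime order. Our results also correct two theorems of Chen and Lam, which miss infinitely many examples.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $L\ne0$ is a positive-definite even lattice without roots (vectors of norm $2$), and $g\in O(L)$ is fixed-point free of order $n$. Fix a lift $\hg\in\Aut(V_L)$ and put
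\[
W=V_L^{\hg},\qquad G=\Aut(W),\qquad G_0=N_{\Aut(V_L)}(\la\hg\ra)/\la\hg\ra\le G .
\]
The elements of $G\setminus G_0$ are called \emph{extra}. Let $V_L(1)$ be the $e^{2\pi i/n}$-eigenspace of $\hg$. An element $\sigma\in G$ is of \emph{untwisted type} if the $\sigma$-conjugate of $V_L(1)$ lies in an untwisted $V_L$-module, and of \emph{twisted type} otherwise. We call $g$ \emph{completely fixed-point free} if all its nontrivial powers are fixed-point free. A \emph{fourvolution} is an isometry with $g^2=-1$.

\subsection*{Previous results}
For $n=2$, Shimakura \cite{Sh} proved that extra automorphisms exist exactly when $L$ comes from Construction B. For odd primes $n$, Lam and Shimakura \cite{LS} proved that they exist exactly when $(L,g)$ comes from Construction B over $\Z/n$ or from the Leech lattice classes $11A$ and $23A$. They also constructed extra automorphisms for certain products of Coxeter elements of composite order. The groups for some coinvariant sublattices of the Leech lattice are computed in \cite{BLS,Ko}.

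For composite $n$, the general statements I know of are two theorems of Chen and Lam. For a fourvolution, \cite{CL1} asserts that $G=G_0$ unless $L\cong\sqrt2E_8$ or $BW_{16}$. For completely fixed-point-free $g$ of composite order, \cite{CL2} asserts that $G=G_0$ unless $L$ is the Leech lattice or one of its coinvariant sublattices. Both assertions, as stated in the cited arXiv versions, are false. Example~\ref{ex} gives counterexamples of every composite prime-power order, including one of rank $2$.

\subsection*{New results}
Write $D(L)=L^*/L$ and $\alpha^2=(\alpha,\alpha)$. For an isometry $f$, let $L^f$ be its fixed lattice and $L_f$ the orthogonal complement of $L^f$ in $L$. If the eigenvalues of $f$ are $e^{2\pi it_j}$ with $0\le t_j<1$, put
\[
\rho(f)=\tfrac14\sum_jt_j(1-t_j).
\]
Call $f\in\la g\ra$ \emph{small} if $f\neq1$, $f$ acts trivially on $D(L)$, and $\rho(f)\le1$.

Call an even overlattice $N\supseteq L$ \emph{admissible} if $N/L$ is cyclic of some order $k\mid n$, $(1-g)N\subseteq L$, and $g^{n/k}$ lies in the Weyl group $\Weyl(N)$ of the roots of $N$. In particular $L$ is admissible. Put
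\[
I(L,g)=\sum_{N\text{ admissible}}\ k\prod_{p\,\mid\,\gcd(k,\,n/k)}\Bigl(1-\frac1p\Bigr),\qquad k=[N:L],
\]
where $p$ runs over primes. We use four conditions on $(L,g)$.

\begin{itemize}
\item[(U)] For some $f\in\la g\ra$ of prime order and some $g$-fixed coset $\lambda+L\in D(L)$, the norm $2$ vectors of $(\lambda+L)\cap\Q L_f$ span $\Q L_f$.
\item[(R)] Some small $f$ has $\rho(f)=1-1/\kappa$, where $\kappa$ is an integer not divisible by $|f|^2$.
\item[(C)] $n$ is odd, some small $f$ has $(|f|,\rk L_f,\det L_f)=(3,18,3^5)$ or $(5,20,5^3)$, and some nonzero $g$-fixed coset in $D(L)$ meets $\Q L_f$.
\item[(S)] $n=2^a\ge4$ and $g^{n/2}=-1$. There is a $g$-stable overlattice $N\cong BW_{16}$ with $(1-g^{n/4})N^*=N$, and $L=\{\alpha\in N:(\alpha,\beta)\in2\Z\}$ for some $\beta\in N$ with $\beta^2\equiv2\pmod4$.
\end{itemize}

\begin{main}\label{A}
Let $g$ have arbitrary order.
\begin{enumerate}
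\item The automorphisms of untwisted type form exactly $I(L,g)$ cosets of $G_0$. Proposition~\ref{shear} gives explicit representatives.
\item There is an extra automorphism of untwisted type if and only if \textup{(U)} holds.
\item If there is an automorphism of twisted type, then $g$ has a small power. Every small $f$ has $\rk L_f\le28$, and $\rho(f)$ is either $1$ or $1-1/\kappa$ for a multiple $\kappa$ of $|f|$.
\end{enumerate}
In particular, if $g$ has no small power, then $G$ is generated by $G_0$ and the automorphisms of Proposition~\ref{shear}, and
\[
|G|=I(L,g)\cdot\det(1-g)\cdot|N_{O(L)}(\la g\ra)|/n .
\]
\end{main}

\begin{main}\label{B}
Each of \textup{(U), (R), (C), (S)} implies that $W$ has an extra automorphism. Conversely, suppose that $n$ is odd or that $g$ is completely fixed-point free. If $W$ has an extra automorphism, then one of these four conditions holds.
\end{main}

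For completely fixed-point-free $g$, condition (R) is needed only in the three explicit cases of Lemma~\ref{list}. The correct form of the theorem of \cite{CL1} is as follows.

\begin{maincor}\label{Cor}
Let $g$ be a fourvolution, and let $F$ be the number of $g$-fixed cosets in $D(L)$ containing $2\rk L$ vectors of norm $2$. Then $W$ has an extra automorphism if and only if $F>0$ or \textup{(S)} holds. These two cases are disjoint. If \textup{(S)} fails and $L\not\cong\sqrt2E_8,BW_{16}$, then $[G:G_0]=1+F$.
\end{maincor}

We do not obtain a complete classification when $n$ is even, $g$ is not completely fixed-point free, and $g$ has a small power.

The method of studying the orbit of $V_L(1)$ is due to Shimakura \cite{Sh}. Proposition~\ref{shear} extends the triality constructions of \cite{FLM,LS}. Lemma~\ref{refl} adapts the passage from parafermions to affine $\mathfrak{sl}_2$ (cf.\ \cite{ALY}), together with the action of Weyl reflections on commutants that is familiar from work of H\"ohn and Lam on central charge $24$. Formula \eqref{rho} and the arithmetic at the start of Section~\ref{cf} follow \cite{CL2}.

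\section{Standard facts}

\noindent\textbf{(F1) Lifts} \cite{FLM,DN}, \cite[\S2.3]{LS}.
Let $N$ be an even lattice, possibly with roots. Put $\h=\C\otimes N\subseteq(V_N)_1$, and $\sigma_v=\exp(2\pi i\,v_{(0)})$ for $v\in(V_N)_1$. The automorphisms preserving $\h$ are the lifts of isometries. If $N$ is rootless, these are all the automorphisms. Each isometry $f$ has a lift $\hf$, unique up to the $\sigma_v$ with $v\in\h/N^*$, and
\[
\sigma_v\hf\sigma_v^{-1}=\sigma_{(1-f)v}\hf .
\]
If $f$ is fixed-point free, its lifts are conjugate and have order $|f|$. Hence $|G_0|=\det(1-g)|N_{O(L)}(\la g\ra)|/n$. Some lift $\theta$ of $-1$ commutes with $\hg$.

\smallskip\noindent\textbf{(F2) Simple currents} \cite{CKL,DM1,EMS,Sh}.
Call a VOA $V$ \emph{good} if it is strongly regular and every irreducible module other than $V$ has positive conformal weight. Lattice VOAs and their cyclic orbifolds considered here are good \cite{CM,Mi,La}. For good $V$, the simple currents form a finite abelian group $C(V)$, written additively. Conformal weight modulo $\Z$ is a quadratic form $q$ on $C(V)$, with bilinear form $b$. The form $b$ is nondegenerate if all irreducible modules are simple currents.

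A subgroup $J$ with $q(J)=0$ determines a unique good extension $V[J]=\bigoplus_{x\in J}x$. The dual group of $J$ acts on it with fixed points $V$. Each $\sigma\in\Aut V$ extends to an isomorphism $V[J]\to V[\sigma J]$. For $y\in C(V)$, the sum $\bigoplus_{x\in J}(y+x)$ is an irreducible $V[J]$-module twisted by the character $b(y,\cdot)$.

\smallskip\noindent\textbf{(F3) Weight one} \cite{DM1,DM2}.
If $V$ is good, the Lie algebra $V_1$ is reductive and its simple ideals have positive integral levels. Its rank is at most the central charge, and in case of equality $V$ is a lattice VOA.

\smallskip\noindent\textbf{(F4) Twisted modules} \cite{Le,DL,BK,DRX,La}.
Let $\hf$ be a lift of $f\in O(L)$ with $|\hf|=|f|$. Put $K=L_f$, and let $P$ be the orthogonal projection onto $\h^f$. An irreducible $\hf$-twisted module has the form
\[
M=\bigoplus_\mu M(1)[f]\otimes e^\mu\otimes T ,
\]
where $M(1)[f]$ is the twisted Fock space and the \emph{momenta} $\mu$ run through a coset of $P(L)$. The weights of the $\mu$-summand lie in $\rho(f)+\mu^2/2+|f|^{-1}\Z_{\ge0}$, and its lowest weight space is $e^\mu\otimes T$. We call $M$ \emph{centred} if $0$ is a momentum, and then identify $T$ with $e^0\otimes T$.

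Every irreducible $W$-module lies in such an $M$ for some $\hf\in\la\hg\ra$. It is a simple current if and only if $M$ is $\hg$-stable and $f$ acts trivially on $D(L)$. (The quantum dimension of $M$ is $[D(L):D(L)^f]^{1/2}$.)

Suppose that $f$ acts trivially on $D(L)$. Then $(1-f)K^*\subseteq K$, and all irreducible $V_L^{\hf}$-modules are simple currents. The group $D(L)$ acts simply transitively on the modules $M$ by fusion, with $\lambda$ shifting momenta by $P\lambda$. The space $T$ carries a projective representation $\alpha\mapsto e_\alpha$ of $K$, in which $(1-f)K^*$ acts by scalars. The $e_\alpha$ with $\alpha\in\bar K=K/(1-f)K^*$ form a basis of $\End T$. Hence
\begin{equation}\label{dimT}
(\dim T)^2\det K=\det(1-f|_K).
\end{equation}
We need two consequences.
\begin{itemize}
\item[(a)] Let a lift $\hat h$ of finite order commute with $\hf$ and stabilize a centred $M$. It acts on $T$, and we normalize this action to have finite order. Conjugation by it sends $\C e_\alpha$ to $\C e_{h\alpha}$. So if $h$ fixes only $0$ in $\bar K$, then $|\tr_T\hat h|^2=\tr_{\End T}\hat h=1$.
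\item[(b)] If $(1-f)v\in L^*\setminus L$, then $\sigma_v$ commutes with $\hf$ and stabilizes no $M$. Indeed, it multiplies the scalars on $(1-f)K^*$ by a nontrivial character.
\end{itemize}

\smallskip\noindent\textbf{Notation.}
Let $H\le C(W)$ be the cyclic group of order $n$ generated by $V_L(1)$. Then $V_L=W[H]$ and $H^\perp/H=D(L)^g$. By (F2), $G_0$ is the stabilizer of $H$ in $G$.

For $x\in C(W)$, let $x_1$ be its weight one space and put $M_x=\bigoplus_{h\in H}(x+h)$. The module $M_x$ is twisted by a power of $\hg$, whose image in $\la g\ra$ we denote by $f_x$. The map $x\mapsto f_x$ is a homomorphism with kernel $H^\perp$.

For $\sigma\in G$ write $H'=\sigma H$. Thus $\sigma$ is of untwisted type exactly when $H'\subseteq H^\perp$. If $y\in H'$ has order $d$, then $\dim y_1$ is the multiplicity of the cyclotomic polynomial $\Phi_d$ in the characteristic polynomial of $g$. In particular, the set
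\[
Y=\{y\in H':y_1\ne0\}
\]
generates $H'$.

\begin{lemma}\label{centred}
For every $\hf\in\la\hg\ra$ there is a centred, $\hg$-stable, irreducible $\hf$-twisted module with $\tr_T\hg\neq0$.
\end{lemma}

\begin{proof}
The graded trace of $\hg$ on $V_L$ is nonzero. The pairs $(1,\hg)$ and $(\hf,\hg)$ are $SL_2(\Z)$-equivalent. By modular invariance \cite{DLM}, a modular transform of this trace is a linear combination of the graded traces of $\hg$ on the $\hg$-stable irreducible $\hf$-twisted modules. So one of those traces is nonzero. Since $g$ fixes no nonzero momentum, only the summand $M(1)[f]\otimes e^0\otimes T$ contributes to it.
\end{proof}

\section{Automorphisms of untwisted type}

Let $N\supseteq L$ be an even lattice with $N/L$ cyclic of order $k$ and $(1-g)N\subseteq L$. Let $t=\sigma_\chi$ generate $\Hom(N/L,\C^\times)$, and extend $\hg$ to $V_N$. Since $(1-g)\chi\in N^*$, we obtain a group
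\[
A=\la\hg\ra\times\la t\ra\cong\Z/n\times\Z/k,\qquad V_N^t=V_L,\quad V_N^A=W .
\]

\begin{lemma}\label{roots}
Let $\Sigma$ be an irreducible component of the root system of $N$, and let $r$ be the length of its $g$-orbit. Then $\Sigma$ has type $A_{m-1}$ with $m\mid k$. We can write $\Sigma=\{\epsilon_i-\epsilon_j:i\ne j\in\Z/m\}$ so that $(\chi,\epsilon_i-\epsilon_{i+1})\equiv1/m\pmod\Z$ and $g^r$ acts by $\epsilon_i\mapsto\epsilon_{i+c}$ for a unit $c$ modulo $m$.
\end{lemma}

\begin{proof}
As $L$ is rootless, $(\chi,\alpha)\notin\Z$ for every root $\alpha$. So $\chi$ lies in an open alcove. The affine map $v\mapsto gv+(1-g)\chi$ preserves the affine root system and fixes $\chi$. It therefore permutes the simple affine roots of this alcove and preserves their values at $\chi$.

Consider the gradients of the simple affine roots belonging to $\Sigma$. Each $g^r$-orbit of them sums to zero, because $g$ is fixed-point free. The only linear relation among these gradients is given by the marks, which are all positive. So there is just one orbit and all marks are equal. Hence the affine diagram is an $m$-cycle, rotated transitively by $g^r$. The $m$ values at $\chi$ are equal and sum to $1$. Finally, $t^k=1$ gives $m\mid k$.
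\end{proof}

\begin{prop}\label{shear}
Suppose $g^d\in\Weyl(N)$, and put $\mathfrak t=(V_N)_1^{\hg}$. Then $\hg^d=\sigma_v$ for some $v\in\mathfrak t$, and $1-t$ is invertible on $\mathfrak t$. The automorphism $u=\sigma_{(1-t)^{-1}v}$ satisfies
\[
u\hg u^{-1}=\hg,\qquad utu^{-1}=\hg^dt .
\]
In particular, $u$ normalizes $A$ and restricts to an automorphism of $W$.
\end{prop}

\begin{proof}
By Lemma~\ref{roots}, $\hg^r$ acts on the ideal $\mathfrak{sl}_m$ belonging to $\Sigma$ as conjugation by a monomial matrix whose permutation is an $m$-cycle. Such a matrix has distinct eigenvalues, so the fixed algebra is a Cartan subalgebra of $\mathfrak{sl}_m$. Let $\mathfrak c$ be the sum of these subalgebras over all $\Sigma$ and of the centre of $(V_N)_1$. It is a $\hg$-stable Cartan subalgebra of $(V_N)_1$, and $\mathfrak c^{\hg}=\mathfrak t$. Since $g^d\in\Weyl(N)$, every $r$ divides $d$ and $g^d$ is trivial on the centre. So $\hg^d$ fixes $\mathfrak c$ pointwise.

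Cartan subalgebras are conjugate under inner automorphisms. We may therefore view $V_N$ as the VOA of a lattice $\tilde N\subset\mathfrak c$. Then $\hg$ lifts an isometry $\nu$ of $\tilde N$ with $\nu^d=1$, and $\hg^d$ is a character of $\tilde N$. By (F1), applied to the fixed-point-free isometry $\nu|_{\tilde N_\nu}$, this character is trivial on $\tilde N_\nu$. Orthogonal projection embeds $\tilde N/\tilde N_\nu$ as a full lattice in $\mathfrak t$. So $\hg^d=\sigma_v$ for some $v\in\mathfrak t$.

The automorphism $t$ preserves $\mathfrak t$, and $\mathfrak t^t=W_1=0$. Put $w=(1-t)^{-1}v$. Then $\sigma_w$ commutes with $\hg$. As $\mathfrak t$ is abelian, $\sigma_wt\sigma_w^{-1}=\sigma_{(1-t)w}t=\hg^dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
We count the $G$-conjugates $H'$ of $H$ that lie in $H^\perp$. For such an $H'$, the group $H+H'$ is isotropic and $W[H+H']=V_N$. Here $N/L$ is the image of $H'$ in $D(L)^g$, which is cyclic of some order $k\mid n$. Put $d=n/k$. The dual group of $H+H'$ is $A$, and the annihilator of $H$ is $\la t\ra$.

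Let $B\le A$ be the annihilator of $H'$. Then $|B|=k$, $B\cap\la t\ra=1$, and $A/B$ is cyclic. The first two properties give $B=\la\hg^dt^j\ra$ for a unique $j\in\Z/k$. The third says that $\gcd(j,d,k)=1$.

Now $V_N$ is a simple current extension of the lattice VOA $W[H']\cong V_L$, and $B$ is the dual of its grading group. So $B$ consists of automorphisms $\sigma_v$ with $v\in W[H']_1$. Hence $\hg^d$ is inner. An inner automorphism preserving $\h$ induces an element of the Weyl group, so $N$ is admissible.

Conversely, let $N$ be admissible and let $\gcd(j,d,k)=1$. Choose $c$ such that $j-cd$ is a unit modulo $k$. Apply Proposition~\ref{shear} to the extension $\hg t^c$ and the generator $t^{j-cd}$. This gives $u$ normalizing $A$ with $u\la t\ra u^{-1}=\la\hg^dt^j\ra$. So $u$ carries $H$ to the annihilator of $\la\hg^dt^j\ra$.

Thus the subgroups $H'$ correspond bijectively to the pairs $(N,j)$. For a given $N$, the number of $j$ is $k\prod_{p\mid\gcd(k,d)}(1-1/p)$.
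\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
By (1), we must show that (U) holds exactly when some $N\ne L$ is admissible.

Let $N$ be admissible, let $p\mid k$ be prime, and put $f=g^{n/p}\in\Weyl(N)$. On each component $\Sigma$ where $f$ is nontrivial, it translates the indices by an element of order $p$ in $\Z/m$. The roots $\epsilon_i-\epsilon_{i+m/p}$ of these components span $\Q L_f$. They all pair with $\chi$ to $1/p$ modulo $\Z$, so they lie in a single coset of $L$. This coset is $g$-fixed, which gives (U).

Conversely, assume (U). Put $p=|f|$ and $K=L_f$, and choose $\alpha\in(\lambda+L)\cap\Q K$ of norm $2$. Then $p\alpha\equiv\sum_if^i\alpha=0\pmod L$. So $N=L+\Z\alpha$ is even, $[N:L]=p$, and $(1-g)N\subseteq L$. Apply Lemma~\ref{roots} to $(K,f)$ and the overlattice $K+\Z\alpha$. Every component has $m=p$. Also $r=1$, since $r\mid p$ and $f^r\ne1$. So $f$ acts on each component as a $p$-cycle. These components span $\Q K$, so $f\in\Weyl(N)$ and $N$ is admissible.
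\end{proof}

\begin{example}\label{ex}
Let $n=p^a$, $r=n/p$ and $N=A_{p-1}^{\,r}$. Let $c$ be the Coxeter element of $A_{p-1}$ that cyclically permutes the simple roots and the lowest root. Put
\[
g(\alpha_1,\dots,\alpha_r)=(c\alpha_r,\alpha_1,\dots,\alpha_{r-1}),\qquad
L=\{\alpha\in N:\operatorname{height}(\alpha)\equiv0\bmod p\}.
\]
Then $L$ is rootless, $g$ has characteristic polynomial $\Phi_n$, and $N$ is admissible. So $W$ has extra automorphisms. The same construction works for a sum of any number of copies of $(N,g)$. For $a\ge2$ this contradicts the main theorem of \cite{CL2}, and for $n=4$ that of \cite{CL1}.

For $n=4$, the lattice is $L\cong2\Z^2$ and $g$ is a quarter turn. This case can be checked directly. Let $x,y,z\in SO(3)\subset\Aut(V_{A_1})$ be the half turns about the coordinate axes. On $V_{A_1}\otimes V_{A_1}$ take $t=(z,z)$ and $\hg=(x,1)\circ\mathrm{flip}$. Let $w$ be a quarter turn about the $x$-axis. Then $(w,w)$ commutes with $\hg$ and conjugates $t$ to $(y,y)=\hg^2t$. So it preserves $W$ and moves $H$.

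The gap in the proof of \cite[Theorem 4.4]{CL1} is that only one of the two modules $V_{\lambda+L}^\pm$ is treated. In Case (I) of \cite{CL2}, an arbitrary extra automorphism is identified with the particular one constructed in \cite{LS}.
\end{example}

\section{Small powers and reflections}

\begin{lemma}\label{refl}
Let $V$ be good with $V_1=0$, and let $x\in C(V)$ have conformal weight $h$ with $0<h<1$. Then $h=1-1/\kappa$ for an integer $\kappa$, the lowest weight space of $x$ is one-dimensional, and $\kappa x=0$. Moreover, there is $r\in\Aut V$ such that $rz=z+jx$ whenever $z\in C(V)$ and $b(z,x)=j/\kappa$.
\end{lemma}

\begin{proof}
Take a vector $\gamma$ of norm $2(1-h)$, and an integer $\ell>0$ with $\ell x=0$ and $\ell h\in\Z$. The lattice $\Z\ell\gamma$ is even. The pair $(x,\gamma)$ generates an isotropic subgroup of $C(V\otimes V_{\Z\ell\gamma})$. The corresponding extension is
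\[
U=\bigoplus_{i\in\Z}(ix)\otimes M(1,i\gamma),
\]
where $M(1,\mu)$ is the rank one Fock space of momentum $\mu$.

In the reductive Lie algebra $U_1$, the semisimple element $\gamma$ has centralizer $\C\gamma$. The summand $i=1$ contributes the nonzero eigenspace $x_h\otimes e^\gamma$. So $U_1\cong\mathfrak{sl}_2$ with roots $\pm\gamma$, and $\dim x_h=1$. If $\kappa$ is the level, then $\gamma^2=2/\kappa$, that is, $h=1-1/\kappa$. For a root vector $E$ of $\gamma$, the vector $E_{(-1)}^\kappa\mathbf 1$ is nonzero. It has momentum $\kappa\gamma$ and weight $\kappa=(\kappa\gamma)^2/2$. So $\kappa x$ has a vector of weight $0$, and $\kappa x=0$.

An inner automorphism of $U$ lifting the Weyl reflection sends $\gamma$ to $-\gamma$. It therefore restricts to an automorphism $r$ of the commutant $V$ of $\gamma$. Let $b(z,x)=j/\kappa$ and put $\mu=-j\gamma/2$. Then $b(z,x)+(\mu,\gamma)=0$, so $\bigoplus_i(z+ix)\otimes M(1,\mu+i\gamma)$ is an untwisted $U$-module. The inner automorphism acts on this module. It carries the Heisenberg vacuum space of momentum $\mu$, which is $z$, onto that of momentum $-\mu=\mu+j\gamma$, which is $z+jx$.
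\end{proof}

A cyclic permutation of $k$ coordinates has $\rho=(k-1/k)/24$. By M\"obius inversion, each factor $\Phi_d$ of the characteristic polynomial contributes to $\rho$ the amount
\begin{equation}\label{rho}
\rho_d=\frac1{24}\Bigl(\varphi(d)-\frac1d\prod_{p\mid d}(1-p)\Bigr)
=\frac{\varphi(d)}{24}\Bigl(1-(-1)^{\omega(d)}\frac{\rad d}{d^2}\Bigr).
\end{equation}
Here $\omega(d)$ is the number of primes dividing $d$, and $\rad d$ is their product. In particular,
\begin{equation}\label{bounds}
24|f|\rho(f)\in\Z,\qquad \rho(f)\ge\tfrac56\cdot\tfrac1{24}\rk L_f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
Let $\sigma$ be of twisted type. Since $Y$ generates $H'$, some $y\in Y$ has $f_y\neq1$. Every such $f_y$ is small by (F4).

Now let $f$ be small and $K=L_f$. The bound $\rk K\le28$ follows from \eqref{bounds}. If $\rho(f)<1$, apply Lemma~\ref{refl} to $V_K^{\hf}$ and the simple current containing the lowest weight space $T$ of an $\hf$-twisted $V_K$-module. Together with \eqref{dimT}, this gives
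\begin{equation}\label{below}
\rho(f)=1-1/\kappa,\qquad f^\kappa=1,\qquad (1-f)K^*=K .
\end{equation}
The last assertion of Theorem~\ref{A} now follows from (1), (3) and (F1).
\end{proof}

\begin{prop}\label{suffR}
If \textup{(R)} holds, then $W$ has an automorphism of twisted type.
\end{prop}

\begin{proof}
Put $e=|f|$, so that $e\mid\kappa$. Lemma~\ref{centred} gives $x\in C(W)$ of conformal weight $1-1/\kappa$ with $f_x=f$. Choose $z\in H$ with $b(z,x)=1/e$. By Lemma~\ref{refl}, $rz=z+(\kappa/e)x$. Thus $b(z,rz)=\kappa/e^2\notin\Z$.
\end{proof}

\section{Odd order}

In this section $n$ is odd.

\begin{lemma}\label{second}
Let $f$ be small of prime order $p$ with $\rho(f)=1$, and put $K=L_f$. Let $\bar y\in C(V_L^{\hf})$ be the integral weight part of a centred $\hf$-twisted module. Then $p\bar y=0$ and $(p-1)\dim T\le\rk K$. If equality holds, then $V'=V_L^{\hf}[\la\bar y\ra]$ is the VOA of a rootless lattice.
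\end{lemma}

\begin{proof}
Let $w\in C(V_L^{\hf})$ lie in $V_{\lambda+L}$, and put $\lambda_K=\lambda-P\lambda\in K^*$. By (F4), $q(\bar y+w)\in(P\lambda)^2/2+\frac1p\Z$. Hence $b(\bar y,w)\in-\lambda_K^2/2+\frac1p\Z$. Since $pK^*\subseteq(1-f)K^*\subseteq K$ and $p$ is odd, $\lambda_K^2/2\in\frac1p\Z$. So $p\bar y$ is orthogonal to every such $w$, and also to $\bar y$. These elements generate $C(V_L^{\hf})$, so $p\bar y=0$.

Momenta add under fusion, so each $j\bar y$ lies in a centred module. Thus $V'_1$ is the sum of $\h^f$ and $p-1$ spaces of dimension $\dim T$, and $\h^f$ is central in $V'_1$. It is also the fixed algebra of an automorphism of order $p$. An automorphism of finite order of a nonzero semisimple Lie algebra has nonzero fixed vectors. So the reductive algebra $V'_1$ is abelian. Now apply (F3).
\end{proof}

\begin{lemma}\label{sylow}
Let a small element $f$ generate the Sylow $p$-subgroup of $\la g\ra$, and put $K=L_f$. Then every $g$-fixed coset in $D(K)$ is contained in $L^*$.
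\end{lemma}

\begin{proof}
Pairing with such a coset is a $g$-invariant character of $L/K$ of $p$-power order. On $L/K$, the map $g$ is fixed-point free of order prime to $p$. So $\det(1-g|_{L/K})$ is prime to $p$, and the character is trivial.
\end{proof}

\begin{lemma}\label{three}
If $f$ has odd order and $\rho(f)=1$, then its characteristic polynomial on $L_f$ is $\Phi_3^9$, $\Phi_5^5$ or $\Phi_3^2\Phi_9^3$.
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{bounds}, the odd $d>1$ with $\rho_d\le1$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{c|cc|cc|cc|cc|ccccc|cccc}
d&3&9&5&15&7&21&11&33&13&17&19&25&27&23&35&39&45\\\hline
\rho_d&\frac19&\frac7{27}&\frac15&\frac{14}{45}&\frac27&\frac{10}{21}&\frac5{11}&\frac{80}{99}&\frac7{13}&\frac{12}{17}&\frac{15}{19}&\frac{21}{25}&\frac{61}{81}&\frac{22}{23}&\frac{34}{35}&\frac{38}{39}&\frac{134}{135}
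\end{array}
\]
We must write $1$ as a sum of these numbers. The last four exceed $8/9$, so they cannot occur. Each of the preceding five can occur at most once, and then its denominator cannot be cancelled.

The terms with $d=11,33$ would contribute $5/11$, $10/11$ or $80/99$, leaving $11$ in the denominator. The terms with $d=7,21$ would contribute $c/21$ with $c\in\{6,10,12,16,18,20\}$, leaving $7$ in the denominator. The terms with $d=5,15$ contribute $(9a+14b)/45\le1$. We need $5\mid a+b$, so $(a,b)=(0,0)$ or $(5,0)$. Finally, $3a+7b=27$ has only the solutions $(9,0)$ and $(2,3)$.
\end{proof}

\begin{prop}\label{oddnec}
Let $\sigma$ be of twisted type. Suppose that $\rho(f_y)=1$ for all $y\in Y$ with $f_y\ne1$. Then \textup{(U)} or \textup{(C)} holds.
\end{prop}

\begin{proof}
For these $y$, the module $M_y$ is centred and $y_1\subseteq T$. By Lemma~\ref{three}, $|f_y|\in\{3,5,9\}$.

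\emph{Case 1: some $f=f_y$ has order $9$.} Put $K=L_f$. The two isotypic parts of $\Q K$ have dimension $2$ over $\Q(\zeta_3)$ and dimension $3$ over $\Q(\zeta_9)$. On the first part, which has rational dimension $4$, no eigenvalue of $g$ has order divisible by $9$. So $27\nmid n$. For a prime $\ell\ge5$, the polynomial $\Phi_\ell$ is irreducible over $\Q(\zeta_9)$ of degree at least $4$. So the $3'$-part of $\la g\ra$ is trivial on $K$.

It follows that $g$ is trivial on $D(K)$, and Lemma~\ref{sylow} gives $L=K\perp L^f$. The orders of $g$ on the two summands are coprime. Therefore $W=V_K^{\hf}\otimes V_{L^f}^{\hg}$, and $C(V_K^{\hf})$ is the $3$-part of $C(W)$. The $3$-part of $H'$ is generated by an element $y'$ of order $9$ with $f_{y'}=f$.

By \eqref{dimT}, $\det K\in\{3,3^3,3^5\}$. Suppose $\det K=3$. As $\rk K=22$, Milgram's formula shows that $K$ glues with $A_2$ to a Niemeier lattice. But every nonempty Niemeier root system has a root orthogonal to any given $A_2$, since it is reducible or of type $A_{24}$ or $D_{24}$. This is a contradiction. So $D(K)$ is a $3$-group of order at least $27$, and it has a nonzero isotropic element $\lambda$.

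By (F4)(b) and counting, the $\sigma_v$ with $v\in(1-f)^{-1}K^*$ permute the irreducible $\hf$-twisted $V_K$-modules transitively. So one of them satisfies $\sigma_vy'=y'+w$ with $w\subseteq V_{\lambda+K}$. Then
\[
b(y',\sigma_vy')=b(y',w)=q(\sigma_vy')-q(y')-q(w)=0 .
\]
Also $w\notin\la y'\ra$, since $w\neq0$ and $f_w=1$. Hence $\sigma_vH'$ is orthogonal to $H'$ and different from it. So $\sigma^{-1}\sigma_v\sigma$ is extra of untwisted type, and (U) holds.

\emph{Case 2: no $f_y$ with $y\in Y$ has order $9$.} Let $f$ be one of the nontrivial $f_y$. Put $p=|f|\in\{3,5\}$ and $K=L_f$. Let $Y_p$ consist of the $y\in Y$ whose order is divisible by the full power of $p$ in $n$. Counting eigenvalues of $g$ gives
\[
\sum_{y\in Y_p}\dim y_1=\rk K .
\]
For $y\in Y_p$, the order of $f_y$ is divisible by $p$, so it equals $p$. Lemma~\ref{second} gives $py\in H$. Since $(H+H')/H$ is cyclic, $Y_p$ meets at most $p-1$ cosets of $H$. Hence $\rk K\le(p-1)\dim T$. By Lemma~\ref{second}, equality holds. So $\dim T=9$ or $5$, and \eqref{dimT} gives $\det K=3^5$ or $5^3$ respectively. Equality also shows that, for $y\in Y_p$, the space $T$ of $M_y$ is
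\begin{equation}\label{Tsum}
T=\bigoplus_{x\in Y_p\cap(y+H)}x_1 .
\end{equation}

It remains to find the coset in (C). Suppose first that $p^2\nmid n$. The isometry $g$ has odd order and $D(K)$ is an orthogonal $\F_p$-space of odd dimension. So $g$ fixes a nonzero vector of $D(K)$, and Lemma~\ref{sylow} gives (C).

Suppose that $p^2\mid n$, and take $y\in Y_p$. An element $h\in H'$ of order $p$ is a multiple of $py$, so it lies in $H$. Translation by $h$ preserves orders in $Y_p$, and hence the dimensions of the summands in \eqref{Tsum}. It multiplies the eigenvalue of $\hg$ by a primitive $p$th root of unity. So $\tr_T\hg=0$. Thus $M_y$ differs from the module with the same twist given by Lemma~\ref{centred}. Both modules are centred and $\hg$-stable. They therefore differ by a nonzero $\lambda\in D(L)^g$ with $P\lambda\in P(L)$. This is (C).
\end{proof}

\begin{prop}\label{odd}
If $n$ is odd and $W$ has an extra automorphism $\sigma$, then \textup{(U)}, \textup{(R)} or \textup{(C)} holds.
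\end{prop}

\begin{proof}
By Theorem~\ref{A}(2), we may assume that $\sigma$ is of twisted type. Assume also that (R) fails. By Proposition~\ref{oddnec}, it suffices to exclude an element $y\in Y$ for which $f=f_y\ne1$ has $\rho(f)=1-1/\kappa$.

For such an element, $|f|^2\mid\kappa$, and $\kappa\mid24|f|$ by \eqref{bounds}. So $|f|=3$. Since $\rho_3=1/9$, we get $\kappa=9$ and $\rk L_f=16$. As $6\nmid16$, we have $9\nmid n$.

A weight one vector of $M_y$ of momentum $\mu$ has $\mu^2=2/9$. The coset $\mu+P(L)$ is $g$-stable, so
\[
(n/3)\mu\equiv\sum_{i=0}^{n/3-1}g^i\mu=0\pmod{P(L)} .
\]
But $P=(1+f+f^2)/3$, so all norms in $P(L)$ lie in $\frac13\Z$. The number $(n/3)^2\cdot2/9$ does not.
\end{proof}

\begin{prop}\label{suffC}
If \textup{(C)} holds, then $W$ has an extra automorphism.
\end{prop}

\begin{proof}
Put $p=|f|$, $K=L_f$ and $E=(L^*\cap\Q K)/K\le D(L)$. We have $\rho(f)=1$. By \eqref{dimT},
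\begin{equation}\label{num}
(p-1)\dim T=\rk K,\qquad \dim_{\F_p}D(K)=(\dim T+1)/2 .
\end{equation}
Let $\theta$ be a lift of $-1$ commuting with $\hg$. By Lemma~\ref{centred}, the centred $\hg$-stable $\hf$-twisted modules form a nonempty torsor under $E^g$. This group has odd order, so $\theta$ stabilizes one such module $M$. Let $\bar y$ and $V'=V_{L'}$ be as in Lemma~\ref{second}.

\emph{Step 1: symmetries of $V'$.} Since $M$ is $\hg$-stable, $V'=W[J]$ for a group $J$ containing $pH$ with index $p$. The dual group of $J$ is generated by two elements $f'$ and $u$. Here $f'$ has order $p$ and fixed algebra $V_L^{\hf}$, and $u$ extends $\hg|_{V_L^{\hf}}$. Choose $f'$ so that $z=V_L(1)$ lies in an $f'$-twisted $V'$-module.

Extend $\theta|_{V_L^{\hf}}$ to an involution $\theta'$ of $V'$. It acts trivially on $pH$ and on $J/pH$. As $|J|$ is odd, it acts trivially on $J$. So $\theta'$ commutes with $f'$ and $u$. We use the same letters for the induced isometries of $L'$, and put $K'=L'_{f'}$. The fixed space of $f'$ in $V'_1$ is $\h^f$. By (F4), $f'$ is trivial on $D(L')$.

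\emph{Step 2: discriminant groups.} Let $\bar z\in C(V_L^{\hf})$ be induced by $z$. The elements $\bar z,\bar y$ span a hyperbolic plane over $\F_p$. Its orthogonal complement maps isomorphically onto both $\bar z^\perp/\la\bar z\ra=D(L)$ and $\bar y^\perp/\la\bar y\ra=D(L')$. The resulting isomorphism intertwines $g$ with $u$, and it preserves the occurrence of momentum $0$ for $\h^f$. So (C) provides $\lambda'\in L'^*\cap\Q K'$ whose class in $D(K')$ is nonzero and $u$-fixed.

The commutants of $\h^f$ in $V_L$, $V'$ and $V_L^{\hf}$ are $V_K$, $V_{K'}$ and $V_K^{\hf}$. The same argument applied to them gives an isomorphism $D(K)\cong D(K')$ intertwining $\theta$ with $\theta'$. Hence $\theta'=-1$ on $D(K')$.

\emph{Step 3: adjusting $\lambda'$.} Put $X=K'^*/(1-f')K'^*$. The space $T$ is an eigenspace of $f'$ on $\C\otimes K'$. So the multiplicities of the eigenvalues $\pm1$ of $\theta'$ on $X$ equal those on $T$. By (F4)(a), $|\tr_T\theta'|=1$, so these multiplicities are at most $(\dim T+1)/2$.

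The $(-1)$-eigenspace of $X$ surjects onto $D(K')$. By \eqref{num}, this surjection is an isomorphism, and it commutes with $u$. After changing $\lambda'$ by an element of $K'$, we may therefore assume that $(1-u)\lambda'\in(1-f')K'^*$.

\emph{Step 4: the automorphism.} Put $v'=(1-f')^{-1}\lambda'\in\Q K'$. Then $(1-u)v'$ lies in $K'^*$, which is the projection of $L'^*$ to $\Q K'$. On $\h^f$, the map $1-u=1-g$ is invertible. So there is $v\in v'+\h^f$ with $(1-u)v\in L'^*$. Also $(1-f')v=\lambda'\in L'^*\setminus L'$.

Thus $\sigma_v\in\Aut V'$ commutes with $u$ and $f'$, and restricts to an automorphism of $W$. It fixes $J$ pointwise, so $\sigma_vz-z\in J^\perp$. By (F4)(b), $\sigma_vz-z\notin J$. Since $H\cap J^\perp=pH\subseteq J$, it follows that $\sigma_vz\notin H$.
\end{proof}

\section{Completely fixed-point-free isometries}\label{cf}

We use the following facts about $N=BW_{16}$.
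\begin{itemize}
\item[(B1)] $N$ is the only rootless even lattice of rank $16$ and determinant $2^8$ such that $2N^*\subseteq N$ and all norms in $N^*$ are integers (Quebbemann; see \cite[Proposition 1.9]{Sh}).
\item[(B2)] $O(N)\cong2^{1+8}_+.\Omega_8^+(2)$, and the kernel of its action on $D(N)$ is $\mathcal E(N)=2^{1+8}_+$. This kernel contains $240$ fourvolutions, and its noncentral involutions have eigenlattices $\sqrt2E_8$. The orbits of $O(N)$ on $N/2N^*$ have lengths $1$, $135$ and $120$. The last consists of the classes of norm $2$ modulo $4$. See \cite{CS,Gr}.
\item[(B3)] For rootless $L$ of rank $16$, the VOA $V_L^+$ has an automorphism of twisted type if and only if $L\cong BW_{16}$ \cite{Sh}.
\item[(B4)] For $L=\sqrt2E_8$ or $BW_{16}$, exactly $135$ cosets in $D(L)$ contain an orthogonal basis of norm $2$ vectors \cite{CS,Sh}. Since $135$ is odd, (U) holds for these lattices whenever $n$ is a power of $2$ and $-1\in\la g\ra$.
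\end{itemize}

In this section $g$ has characteristic polynomial $\Phi_n^m$.

\begin{lemma}\label{list}
An element $f\in\la g\ra$ of order $e>1$ is small with $\rho(f)=1-1/e$ exactly in the following cases:
\begin{enumerate}
\item $L$ is the Leech lattice and $e$ is a product of two distinct primes;
\item $e\in\{2,3,5,7,11,23\}$, $\rk L=24(e-1)/(e+1)$ and $(1-f)L^*=L$;
\item $e=4$, $L\cong BW_{16}$ and $f\in\mathcal E(L)$.
\end{enumerate}
If instead $\rho(f)=1$, then $(e,\rk L)=(2,16)$, $(3,18)$ or $(5,20)$.
\end{lemma}

\begin{proof}
Formula \eqref{rho} shows that the three cases have the stated property. Conversely, let $f$ be small with $\rho(f)=1-1/e$. By \eqref{below}, $(1-f)L^*=L$.

If $e$ is not a prime power, then $\det(1-f)=1$. So $L$ is rootless and unimodular of rank at most $28$, and is the Leech lattice. By \eqref{rho}, $e$ is squarefree and $\omega(e)$ is even. Since $\varphi(e)\le24$, we get $\omega(e)=2$.

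If $e$ is a prime power, the multiplicity $(1-1/e)/\rho_e$ must be a positive integer. For prime $e$ it equals $24/(e+1)$, which gives (2). The composite prime powers with $\rho_e<1$ are $4,8,16,32,9,27,25$. The corresponding values are
\[
8,\quad \tfrac{56}{11},\quad \tfrac{120}{43},\quad \tfrac{248}{171},\quad \tfrac{24}7,\quad \tfrac{78}{61},\quad \tfrac87 .
\]
So $e=4$ and $\rk L=16$. As $1-f$ doubles norms, (B1) gives (3).

Finally let $\rho(f)=1$, and put $c=e^2/\rad e$. Then $\rk L=24c/(c-(-1)^{\omega(e)})$, so $c-(-1)^{\omega(e)}$ divides $24$. If $c-1\mid24$, then $c$ is a prime power, so $\omega(e)$ cannot be even. Thus $c+1\mid24$, which makes $c=e$ prime. The condition $(e-1)\mid\rk L$ leaves $e=2,3,5$.
\end{proof}

\begin{prop}\label{cfnec}
Let $\sigma$ be of twisted type. Then one of the following holds:
\begin{enumerate}
\item[(i)] a power of $g$ is as in Lemma~\ref{list}(1)--(3), so that \textup{(R)} holds;
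\item[(ii)] $n$ is odd, and \textup{(U)} or \textup{(C)} holds;
\item[(iii)] $n$ is a power of $2$ and $L\cong BW_{16}$, so that \textup{(U)} holds;
\item[(iv)] \textup{(S)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
The set $Y$ consists of the generators of $H'$. Take $y\in Y$, and put $f=f_y$ and $e=|f|$. The only momentum is $0$, so $y_1\ne0$ forces $\rho(f)\in\frac1e\Z$. By Theorem~\ref{A}(3), $\rho(f)=1-1/e$ or $1$. The first case is (i).

So assume $\rho(f)=1$. Then $e=p\in\{2,3,5\}$, and the space $T$ of $M_y$ is
\begin{equation}\label{T2}
T=\bigoplus_{x\in pH}(y+x)_1 .
\end{equation}
If $n$ is odd, Proposition~\ref{oddnec} gives (ii). There remain two cases.

\emph{Case 1: $n$ is not a prime power.} Then $\det(1-g)=1$, so $H^\perp=H$ and $pH'=pH$. Every summand in \eqref{T2} has dimension $m$ or $0$. So $\tr_T\hg$ is $m$ times an algebraic integer. By (F4)(a), $|\tr_T\hg|=1$, and hence $m=1$.

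If $p^2\mid n$, translation by an element of order $p$ in $pH$ preserves the dimensions in \eqref{T2}, and the trace vanishes. So $n=pn'$ with $p\nmid n'$, and $\varphi(n')=\rk L/(p-1)$ is $16$, $9$ or $5$. This forces $p=2$ and $n=34$. Since $\sigma$ preserves $2H$, it extends to an automorphism of $V_L^+=W[2H]$ of twisted type. By (B3), $L\cong BW_{16}$. But $17\nmid|O(BW_{16})|$, so this case does not occur.

\emph{Case 2: $n$ is a power of $2$.} Now $f=-1$, $\rk L=16$, $m=32/n$ and $2L^*\subseteq L$. Let $2y\subseteq V_{\lambda+L}$. If $\lambda\in L$, then $2H'=2H$, and (B3) and (B4) give (iii). So assume $\lambda\notin L$. Then $n\ge4$ and $H\cap H'=4H=4H'$. The lattice $N=L+\Z\lambda$ is even and $g$-stable, and $[N:L]=2$.

The group $\la g\ra$ permutes freely the vectors of any nonzero $g$-fixed coset of $L$. Hence
\begin{equation}\label{free}
\dim(x+h)_1=\dim x_1\qquad(x\in H^\perp\setminus H,\ h\in H).
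\end{equation}
Applying $\sigma$, we see that the same holds with $H'$ in place of $H$. Since $(2y)_1=0$, equation \eqref{free} shows that $N$ is rootless.

For $x\in2H\setminus4H$, the version of \eqref{free} for $H'$ gives $\dim(y+x)_1=\dim x_1=0$. So only the $x\in4H$ contribute to \eqref{T2}. Hence $\dim T=mn/4=8$, and $\hg^{n/4}$ acts on $T$ as a scalar. By \eqref{dimT}, $\det L=2^{10}$. By (F4)(a), the fourvolution $\iota=g^{n/4}$ satisfies $(1-\iota)L\subseteq2L^*$.

Let $\bar y\in C(V_L^+)$ be induced by $y$, and let $w\in C(V_L^+)$ lie in $V_{\mu+L}$. All weights of the twisted modules lie in $\frac12\Z$. Therefore
\[
(\lambda,\mu)\equiv2b(\bar y,w)\equiv2q(\bar y+w)-2q(w)\equiv-\mu^2\pmod\Z\qquad(\mu\in L^*).
\]
So the norms in $N^*$ are integers, and $N\cong BW_{16}$ by (B1). Choose $\mu\in L^*\setminus N^*$ and put $\beta=2\mu\in L$. Then $\beta^2\equiv2\pmod4$ and $L=\{\alpha\in N:(\alpha,\beta)\in2\Z\}$.

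The vectors of $2L^*$ with norm divisible by $4$ are exactly those of $2N^*$. As $1\pm\iota$ doubles norms, $(1\pm\iota)L\subseteq2N^*$. For $\alpha\in N$, we then have $((1-\iota)\alpha,L)=(\alpha,(1+\iota)L)\subseteq2\Z$. So $(1-\iota)\alpha$ lies in $2L^*$, and hence in $2N^*$. Comparing indices gives $(1-\iota)N=2N^*$, that is, $(1-\iota)N^*=N$. This is (S).
\end{proof}

\begin{prop}\label{suffS}
If \textup{(S)} holds, then $W$ has an extra automorphism.
\end{prop}

\begin{proof}
Write $V_N^+=V_N^\theta$, $\xi=V_N^-$ and $\iota=g^{n/4}$. By (B3), $\xi$ has a conjugate $\xi'$ of twisted type. Then $V_N^+\oplus\xi'=V_{N'}$ with $N'\cong N$. In $\Aut(V_N^+)$ consider
\[
Q=\{\sigma_{\nu/2}:\nu\in N^*\}\cong N^*/2N^*,\qquad
Q_0=\{\sigma_{\alpha/2}:\alpha\in N\}\cong N/2N^* .
\]
Define $Q'\supset Q_0'$ likewise from $N'$, and write $\sigma'_{\nu/2}$ for their elements. Let $\Gamma$ be the subgroup of $\Aut(V_N^+)$ fixing both $\xi$ and $\xi'$.

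By (F4)(b) and counting, $Q$ is transitive on the $2^8$ irreducible $\theta$-twisted modules, with stabilizer $Q_0$. So the natural map $\pi:\Gamma\to O(N)/\{\pm1\}$ is onto with kernel $Q_0$. Symmetrically, $\pi':\Gamma\to O(N')/\{\pm1\}$ is onto with kernel $Q_0'$.

\emph{Step 1: the action of $Q_0$ on $N'$.} On $T=\xi'_1$, the element $\sigma_{\alpha/2}$ conjugates $e_\gamma$ to $(-1)^{(\alpha,\gamma)}e_\gamma$. So it is not scalar on $T$ unless $\alpha\in2N^*$. Hence $Q_0\cap Q_0'=1$, and these two normal subgroups of $\Gamma$ commute. The group $Q_0$ acts trivially on $D(N)\cong\la\xi,\xi'\ra^\perp\cong D(N')$. So $\pi'$ maps $Q_0$ isomorphically onto $\mathcal E(N')/\{\pm1\}$.

The $120$ elements of $Q_0$ that map to fourvolutions form a $\Gamma$-invariant set. By (B2), they are the $\sigma_{\alpha/2}$ with $\alpha^2\equiv2\pmod4$. These are the nonsingular vectors of the nondegenerate quadratic form $\alpha^2/2\bmod2$ on $Q_0$. The same statements hold with $N$ and $N'$ exchanged.

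\emph{Step 2: the element $\tau$.} Put $s=\sigma_{\beta/2}$. Then $\pi'(s)=\pm j$ for a fourvolution $j$ with $(1-j)N'^*=N'$. Let $s'=\sigma'_{\beta'/2}\in Q_0'$ be the element with $\pi(s')=\pm\iota$. Then $\beta'^2\equiv2\pmod4$. So $\nu=(1-j)^{-1}\beta'\in N'^*$ has odd norm. Put $\tau=\sigma'_{\nu/2}$. With $[a,c]=aca^{-1}c^{-1}$, we have $[s,\tau]=s'$. This equation determines $\tau\in Q'$ modulo $Q_0'$.

Consider the homomorphism
\[
\delta:Q_0\to Q_0',\qquad\delta(a)=[a,\tau]=\sigma'_{(1-\pi'(a))\nu/2}.
\]
If $\pi'(a)$ is represented by a fourvolution, then $(1-\pi'(a))\nu$ has norm $2\nu^2\equiv2\pmod4$. If it is represented by a noncentral involution, this vector lies in a copy of $\sqrt2E_8$, so its norm is divisible by $4$. Thus $\delta$ preserves nondegenerate quadratic forms, and so it is bijective.

\emph{Step 3: a lift of $g$ commuting with $\tau$.} Choose $h\in\Gamma$ with $\pi(h)=\pm g$. It centralizes $s$, because $g$ preserves $L$. It centralizes $s'$, because $g$ commutes with $\iota$ and $\pi$ is injective on $Q_0'$. Hence $[h,\tau]\in Q_0'$. For $a\in Q_0$ we have $[ah,\tau]=[h,\tau]\delta(a)$. As $\delta$ is onto, we may choose $h$ to commute with $\tau$.

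Now $h^{n/4}=as'$ for some $a\in Q_0$. Both $h$ and $s'$ commute with $\tau$, so $\delta(a)=1$. Thus $h^{n/4}=s'$ and $h^{n/2}=1$.

Extend $h$ to a lift $\hg\in\Aut(V_N)$ of $g$. Then $\hg^{n/2}=\theta$. By (F1), we may use this lift to define $W$. Then
\[
W=(V_N^+)^{\la h,s\ra},\qquad W[2H]=(V_N^+)^{s}.
\]
The element $\tau$ centralizes $h$ and conjugates $s$ to $sh^{n/4}\ne s$. So it acts on $W$ and does not stabilize $2H$. It is therefore extra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Sufficiency follows from Theorem~\ref{A}(2) and Propositions~\ref{suffR}, \ref{suffC} and~\ref{suffS}. Necessity follows from Theorem~\ref{A}(2) and Propositions~\ref{odd} and~\ref{cfnec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
An admissible $N$ satisfies $2N=(1-g)^2N\subseteq L$, so $k\le2$. By Lemma~\ref{roots}, the admissible $N\ne L$ correspond to the $F$ cosets in the statement. Each contributes $1$ to $I(L,g)$, so $I(L,g)=1+F$.

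By Proposition~\ref{cfnec}, an automorphism of twisted type requires (S), or $L\cong BW_{16}$, or $\rk L=8$ and $L=2L^*$. In the last case $L/\sqrt2$ is unimodular of rank $8$ with no vector of norm $1$, so $L\cong\sqrt2E_8$. For $\sqrt2E_8$ and $BW_{16}$, (B4) gives $F>0$. This proves everything except disjointness.

Assume (S), and suppose that a coset in $D(L)$ contains an orthogonal basis $\alpha_1,\dots,\alpha_{16}$ of norm $2$ vectors. The norms in $L^*\setminus N^*=\beta/2+N^*$ are not integers, so $\alpha_i\in N^*\setminus N$. Since $\alpha_i-\alpha_j\in L$, the integers $(\beta,\alpha_i)$ all have the same parity. If they are odd, then $\beta^2=\frac12\sum(\beta,\alpha_i)^2\equiv0\pmod4$. If they are even, then $\beta=\sum c_i\alpha_i$ with $c_i\in\Z$, and $\sum c_i$ is even because $\beta\in N$. Again $\beta^2\equiv0\pmod4$. Both cases contradict (S).
\end{proof}

Case (S) does occur. Every fourvolution in $\mathcal E(N)$ acts trivially on $N/2N^*$, so it preserves $L$ for every choice of $\beta$.

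\end{document}
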